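\documentclass[oneside]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\dett}{det}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{On Product Ranks of Determinants and Permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pr(f)$ be the least number of products of linear forms whose sum is the form $f$. We show that in characteristic zero, $\pr(\dett_n)>2^{n-1}\geq\pr(\perm_n)$ for every $n\geq 3$. Thus homogeneous depth-three circuits need more product gates for the determinant than for the permanent, which was previously known for $n=3$. Our lower bound exceeds the earlier ones by a factor of order $\sqrt n$. It comes from an inequality for arbitrary forms, proved by embedding an algebra of differential operators into copies of the cohomology ring of a product of projective lines. We also determine the product ranks of the $4\times4$, $5\times 5$ and $6\times 6$ permanents.
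\end{abstract}
\maketitle

\section{Introduction}
The \emph{product rank}, or Chow rank, of a form $f$ of degree $d$ is the least number $\pr(f)$ of terms in an expression
\begin{equation}\label{eqn:decomp}
f=\sum_{i=1}^r l_{i1}l_{i2}\cdots l_{id}
\end{equation}
with the $l_{ij}$ linear forms. It is the least number of product gates in a homogeneous depth-three circuit for $f$. The central examples are the determinant $\dett_n$ and the permanent $\perm_n$ of a generic $n\times n$ matrix. The partial derivative method of Nisan and Wigderson \cite{NW} gives the lower bound $\binom{n}{\lfloor n/2\rfloor}$ for both, and Glynn's formula \cite{glynn} gives $\pr(\perm_n)\leq 2^{n-1}$. Ilten and Teitler \cite{IT} found that the two ranks differ when $n=3$: they proved that $\pr(\dett_3)=5$ and $\pr(\perm_3)=4$.

In this article, we separate the two product ranks for all $n\geq 3$. We work in characteristic zero.
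\begin{mainthm}[Theorem \ref{thm:main}]
For every $n\geq 3$,
\[
\pr(\dett_n)\ \geq\ \frac{\binom{2n}{n}-\binom{2n-2}{n-1}}{\binom{n}{\lfloor n/2\rfloor}}\ >\ 2^{n-1}\ \geq\ \pr(\perm_n).
\]
\end{mainthm}
The lower bound is asymptotic to $\frac{3}{2\sqrt2}\cdot 2^{n-1}$. To our knowledge, the best earlier bound for large $n$ came from the work of Derksen and Teitler on Waring rank \cite{DT}. Like that of \cite{NW}, it has order $2^n/\sqrt n$, and so it cannot separate the determinant from the permanent. The first values are as follows.
\[
\begin{array}{l|cccccc}
n&3&4&5&6&7&8\\ \hline
\text{lower bound for $\pr(\dett_n)$ from \cite{IT,DT}}&5&7&12&21&40&74\\
\text{upper bound for $\pr(\perm_n)$ from \cite{glynn}}&4&8&16&32&64&128\\
\text{lower bound for $\pr(\dett_n)$ from Theorem \ref{thm:main}}&5&9&19&34&72&135
\end{array}
\]

We deduce the main theorem from an inequality valid for every form (Theorem \ref{thm:general}), which also applies to Pfaffians (Corollary \ref{cor:pf}). In addition, we prove that $\pr(\perm_n)=2^{n-1}$ for $n=4,5,6$ (Theorem \ref{thm:perm}). We do not determine $\pr(\perm_n)$ for $n\geq 7$ or $\pr(\dett_n)$ for $n\geq 4$.

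Our starting point is the link between product rank and linear spaces on special varieties, which is among the motivations of Ilten and Zotine's work on Fano schemes of toric varieties \cite[\S1, \S4]{IZ}. An expression \eqref{eqn:decomp} exhibits $V(f)$ as the pullback under a linear map of the hypersurface
\[
X_{r,d}=V\Big(\sum_{i=1}^r z_{i1}\cdots z_{id}\Big).
\]
The proof in \cite{IT} rests on a computer calculation of a Fano scheme of $X_{4,3}$, whose relevant components are described torically in \cite{IZ}. Ilten and S\"u\ss{} \cite{IS} removed the computer from this argument. Using Fano schemes of $X_{r,d}$ for small $r$, they also obtained $\pr(\dett_4)\geq 7$ and $\pr(\perm_4)\geq 6$. To handle exponentially large $r$, we replace the linear space by the graded algebra which it generates inside $r$ copies of the ring $B=\KK[y_1,\ldots,y_d]/(y_1^2,\ldots,y_d^2)$.

The argument closest to ours is that of Derksen and Teitler \cite{DT}, which builds on Ranestad and Schreyer \cite{RS}. They bound Waring rank using a linear non-zero-divisor on the coordinate ring of a finite scheme. The numerator in our bound is theirs, as is the use of a connected symmetry group to put a derivative in general position. Our algebra has finite length, so it has no such non-zero-divisor. Instead, the classical Lefschetz property of $B$ gives injectivity up to the middle degree, and a duality inequality accounts for the remaining degrees.

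More is known about \emph{tensor rank}, where $l_{ij}$ may only involve the $j$th row of the matrix. Han, Ju and Kim \cite{HJK} separated the tensor ranks of $\dett_n$ and $\perm_n$, and Han, Ju, Kim, Kim and Sim \cite{HJKKS} recently showed that $\perm_n$ has tensor rank $2^{n-1}$. Since product rank is at most tensor rank, these results give no lower bounds in our setting. Like \cite{RS} and \cite{HJKKS}, our treatment of small permanents uses the quadrics annihilating the form.

\section{Background and Notation}\label{sec:background}
\subsection{Decompositions}
We fix an algebraically closed field $\KK$ of characteristic zero. Our theorems then follow over any field of characteristic zero, since product rank cannot increase under field extension and Glynn's formula has rational coefficients. Let $V$ be a finite-dimensional space of linear forms, and set $S=\Sym V$. A \emph{decomposition of length $r$} of a non-zero form $f\in S_d$, $d\geq 1$, is an expression \eqref{eqn:decomp} in which every $l_{ij}\in V$ is non-zero. Its \emph{terms} are the products $T_i=l_{i1}\cdots l_{id}$.

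\begin{ex}\label{ex:glynn}
Glynn's formula \cite{glynn} is the decomposition of length $2^{n-1}$ given by
\[
\perm_n=2^{1-n}\sum_{\substack{\epsilon\in\{\pm1\}^n\\ \epsilon_1=1}}\epsilon_1\cdots\epsilon_n\prod_{a=1}^n\big(\epsilon_1x_{a1}+\cdots+\epsilon_nx_{an}\big).
\]
\end{ex}

\subsection{Apolarity}\label{sec:apolarity}
The ring $D=\Sym V^*$ acts on $S$ by differentiation, and $D_k\times S_k\to\KK$ is a perfect pairing. For $f\in S_d$, let $f^\perp\subset D$ be the annihilator of $f$, and set
\[
A_f=D/f^\perp,\qquad h_f(k)=\dim (A_f)_k=\dim D_kf,\qquad \Diff_k(f)=D_{d-k}f\subset S_k.
\]
We allow $f=0$, in which case $A_f=0$. For $0\leq k\leq d$, an operator $u\in D_k$ annihilates $f$ if and only if $uvf=0$ for all $v\in D_{d-k}$. Hence $\Diff_k(f)$ is the orthogonal complement of $(f^\perp)_k$, and is dual to $(A_f)_k$. It also follows that $h_f(k)$ is the rank of the pairing $(u,v)\mapsto uvf$ on $D_k\times D_{d-k}$, so
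\begin{equation}\label{eqn:symmetry}
h_f(k)=h_f(d-k).
\end{equation}
For $\partial\in D_1$, the map $u\mapsto uf$ identifies $\partial\cdot(A_f)_{k-1}$ with $D_{k-1}\partial f$. Therefore
\begin{equation}\label{eqn:image}
\dim \partial\cdot (A_f)_{k-1}=h_{\partial f}(k-1).
\end{equation}

\begin{ex}\label{ex:minors}
A basis of $\Diff_k(\dett_n)$ is given by the $k\times k$ minors, and a basis of $\Diff_k(\perm_n)$ by the $k\times k$ subpermanents. For both forms, $h_f(k)=\binom nk^2$ and $\dim A_f=\binom{2n}{n}$.
\end{ex}

\section{Transverse Derivatives and Main Result}\label{sec:main}
\begin{defn}
A derivative $\partial\in D_1$ is \emph{transverse} to the decomposition \eqref{eqn:decomp} if $\partial(l_{ij})\neq 0$ for all $i$ and $j$.
\end{defn}

\begin{thm}\label{thm:general}
Let $f$ be a non-zero form of degree $d$, and let $\partial$ be transverse to a decomposition of $f$ of length $r$. Then
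\[
r\binom{d}{\lfloor d/2\rfloor}\geq \dim A_f-\dim A_{\partial f}.
\]
\end{thm}

\begin{rem}
A product of $d$ linear forms is a sum of $2^{d-1}$ powers of linear forms. For general $\partial$, the bound on Waring rank in \cite{DT} thus yields the same inequality with $2^{d-1}$ in place of $\binom{d}{\lfloor d/2\rfloor}$. The ratio of these two numbers is asymptotic to $\sqrt{\pi d/8}$.
\end{rem}

\begin{thm}\label{thm:main}
For $n\geq 3$, set
\[
\beta_n=\frac{\binom{2n}{n}-\binom{2n-2}{n-1}}{\binom{n}{\lfloor n/2\rfloor}}.
\]
Then $\pr(\dett_n)\geq\beta_n>2^{n-1}\geq \pr(\perm_n)$. As $n\to\infty$, the ratio $\beta_n/2^{n-1}$ tends to $3/(2\sqrt2)$.
\end{thm}
\noindent Both theorems are proved in \S\ref{sec:proof}, using the algebra constructed in \S\ref{sec:algebra}.

\begin{ex}\label{ex:necessary}
Transversality cannot be dropped from Theorem \ref{thm:general}. Take $f=\perm_3$ and $\partial=\partial/\partial x_{11}$. The right hand side is $20-6=14$, while for Glynn's formula the left hand side is $12$. The determinant has the same numerical data as the permanent. The difference is that its symmetries can move $\partial/\partial x_{11}$ to a derivative transverse to any given decomposition.
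\end{ex}

\section{Algebra of a Decomposition}\label{sec:algebra}
\begin{defn}
A \emph{model} for a form $T\in S_d$ consists of a finite-dimensional commutative graded algebra $G=G_0\oplus\cdots\oplus G_d$, a graded algebra homomorphism $\phi:D\to G$, and a linear map $\int:G_d\to\KK$, such that
\begin{enumerate}
\item the pairing $(a,b)\mapsto\int ab$ on $G_k\times G_{d-k}$ is perfect for every $k$; and
\item $\int\phi(u)=uT$ for every $u\in D_d$.
\end{enumerate}
\end{defn}

By \S\ref{sec:apolarity}, $A_T$ is a model for $T$, which we call the \emph{apolar model}. A product of linear forms has a second model. Let
\[
B=\KK[y_1,\ldots,y_d]/(y_1^2,\ldots,y_d^2),
\]
the cohomology ring of $(\PP^1)^d$. It has the basis $y_J=\prod_{j\in J}y_j$ for $J\subset\{1,\ldots,d\}$. Let $\int$ take the coefficient of $y_1\cdots y_d$.

\begin{lemma}\label{lemma:boolean}
Let $T=l_1\cdots l_d$. Then $B$ is a model for $T$, with $\phi$ defined on $D_1$ by $\phi(\partial)=\sum_j\partial(l_j)y_j$.
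\end{lemma}
\begin{proof}
The pairing matches $y_J$ with the complementary monomial, so it is perfect. Define a linear map $\psi:B\to S$ by $\psi(y_J)=\prod_{j\notin J}l_j$. By the Leibniz rule, $\psi(\phi(\partial)b)=\partial\psi(b)$ for $\partial\in D_1$ and $b\in B$. Since $\psi(1)=T$, we get $\psi(\phi(u))=uT$ for all $u\in D$. On $B_d$, the map $\psi$ is $\int$.
\end{proof}
\noindent We call this the \emph{Boolean model}. It does not require the $l_j$ to be linearly independent.

Now fix a decomposition $f=T_1+\cdots+T_r$ and a model $(G^i,\phi_i,\int_i)$ for each $T_i$. We define the graded algebra $M$ to be the image of
\[
\phi=(\phi_1,\ldots,\phi_r):D\to G^1\times\cdots\times G^r.
\]

\begin{prop}\label{prop:duality}
The kernel of $\phi$ is contained in $f^\perp$, so that $A_f$ is a quotient of $M$. Moreover, for $0\leq k\leq d$,
\[
\dim M_k+\dim M_{d-k}\leq h_f(k)+\sum_{i=1}^r\dim G^i_k.
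\]
\end{prop}
\begin{proof}
Write $G=\prod_i G^i$. The pairing $\langle a,b\rangle=\sum_i\int_ia_ib_i$ on $G_k\times G_{d-k}$ is perfect. For $u\in D_k$ and $v\in D_{d-k}$, it satisfies
\[
\langle\phi(u),\phi(v)\rangle=\sum_i uvT_i=uvf.
\]
If $\phi(u)=0$, then $uvf=0$ for all $v$, and so $u\in f^\perp$. Operators of degree greater than $d$ always lie in $f^\perp$. This proves the first claim.

The same identity shows that the restriction of the pairing to $M_k\times M_{d-k}$ has rank $h_f(k)$. Its kernel in $M_k$ therefore has dimension $\dim M_k-h_f(k)$. This kernel lies in the orthogonal complement of $M_{d-k}$ in $G_k$, which has dimension $\dim G_k-\dim M_{d-k}$.
\end{proof}

The advantage of the Boolean model is the following classical case of the hard Lefschetz theorem, see \cite{stanley}. We recall the standard proof.

\begin{lemma}\label{lemma:lefschetz}
Let $\ell=\sum_j c_jy_j$ with every $c_j\neq0$. Then multiplication by $\ell$ from $B_{k-1}$ to $B_k$ is injective for $1\leq k\leq\lceil d/2\rceil$.
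\end{lemma}
\begin{proof}
After rescaling the $y_j$, we may assume that all $c_j=1$. The map then has an integer matrix, so it is enough to prove injectivity over $\RR$. Declare the $y_J$ to be orthonormal. The adjoint of $\ell$ is given by $\ell^*(y_J)=\sum_{j\in J}y_{J\setminus\{j\}}$. The off-diagonal entries of $\ell^*\ell$ and $\ell\ell^*$ agree, and their diagonal entries at $y_J$ are $d-\#J$ and $\#J$ respectively. Hence, for $b\in B_{k-1}$,
\[
\|\ell b\|^2=\|\ell^* b\|^2+(d-2k+2)\|b\|^2.
\]
In the stated range, $d-2k+2>0$.
\end{proof}

\begin{prop}\label{prop:growth}
Let $M$ be formed from the Boolean models, and let $\partial$ be transverse to the decomposition. Then for $0\leq k\leq \lceil d/2\rceil$,
\[
\dim M_k\geq\sum_{j\leq k}h_f(j)-\sum_{j\leq k-1}h_{\partial f}(j).
\]
\end{prop}
\begin{proof}
By transversality, Lemma \ref{lemma:lefschetz} applies to every $\phi_i(\partial)$. For $j\leq\lceil d/2\rceil$, multiplication by $\phi(\partial)$ is thus injective on $(B_{j-1})^r$, and in particular on $M_{j-1}$. Using the surjection $M\to A_f$ and \eqref{eqn:image}, we obtain
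\[
\dim M_j-\dim M_{j-1}=\dim(M/\partial M)_j\geq\dim(A_f/\partial A_f)_j=h_f(j)-h_{\partial f}(j-1).
\]
Now sum over $0\leq j\leq k$.
\end{proof}

\begin{ex}
Take $f=\dett_3$. We will see below that any decomposition has a transverse derivative for which $\partial f$ is a $2\times 2$ determinant. The Hilbert functions of $f$ and $\partial f$ are $(1,9,9,1)$ and $(1,4,1)$, so $\dim M_2\geq 19-5=14$. Since $M_2\subset (B_2)^r$ and $\dim B_2=3$, we recover the bound $\pr(\dett_3)\geq5$ of \cite{IT}.
\end{ex}

\section{Proof of Main Result}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:general}]
Form $M$ from the Boolean models, and set $m=\lfloor d/2\rfloor$. Proposition \ref{prop:growth} applies to both $k=m$ and $k=d-m$. In the first case it reads
\[
\dim M_m\geq\sum_{j\leq m}h_f(j)-\sum_{j\leq m-1}h_{\partial f}(j).
\]
In the second case we rewrite it using \eqref{eqn:symmetry}, for $f$ in degree $d$ and for $\partial f$ in degree $d-1$. This gives
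\[
\dim M_{d-m}\geq\sum_{j\geq m}h_f(j)-\sum_{j\geq m}h_{\partial f}(j).
\]
Adding the two inequalities and applying Proposition \ref{prop:duality}, we find
\[
\dim A_f+h_f(m)-\dim A_{\partial f}\ \leq\ \dim M_m+\dim M_{d-m}\ \leq\ h_f(m)+r\binom dm.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:rankone}
For $n\geq 2$, every decomposition of $\dett_n$ has a transverse derivative $\partial$ such that $\partial\dett_n$ equals $\dett_{n-1}$ after a linear change of coordinates.
\end{lemma}
\begin{proof}
For $v,w\in\KK^n$, let $\partial_{v,w}=\sum_{a,b}v_aw_b\,\partial/\partial x_{ab}$. For each non-zero linear form $l$, the expression $\partial_{v,w}(l)$ is a non-zero polynomial in $(v,w)$. Hence $\partial_{v,w}$ is transverse to the given decomposition for general $v$ and $w$. Choose $P,P'\in \mathrm{SL}_n(\KK)$ with first columns $v$ and $w$. Differentiating the identity $\dett_n(PXP'^{\,t})=\dett_n(X)$ with respect to $x_{11}$ gives
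\[
(\partial_{v,w}\dett_n)(PXP'^{\,t})=\frac{\partial\dett_n}{\partial x_{11}}(X).
\]
The right hand side is an $(n-1)\times(n-1)$ minor of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality $\pr(\dett_n)\geq\beta_n$ follows from Theorem \ref{thm:general}, Lemma \ref{lemma:rankone} and Example \ref{ex:minors}. The bound on $\pr(\perm_n)$ is Example \ref{ex:glynn}. It remains to compare $\beta_n$ with $2^{n-1}$. We have $\beta_3=14/3>4$, so assume that $n\geq4$.

Set $t=\lceil n/2\rceil$ and
\[
\gamma_s=4^{-s}\binom{2s}{s}=\prod_{j=1}^s\Big(1-\frac1{2j}\Big).
\]
For either parity of $n$, we have $\binom{n}{\lfloor n/2\rfloor}=2^n\gamma_t$. Since $\binom{2n-2}{n-1}=\frac{n}{4n-2}\binom{2n}{n}$, it follows that
\[
\frac{\beta_n}{2^{n-1}}=\frac{3n-2}{2n-1}\cdot\frac{\gamma_n}{\gamma_t}.
\]
The first factor increases with $n$, so it is at least $10/7>\sqrt2$. The second satisfies
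\[
\Big(\frac{\gamma_n}{\gamma_t}\Big)^2=\prod_{j=t+1}^n\Big(1-\frac1{2j}\Big)^2>\prod_{j=t+1}^n\Big(1-\frac1j\Big)=\frac tn\geq\frac12.
\]
Hence $\beta_n>2^{n-1}$. The limit follows from $\gamma_s\sim(\pi s)^{-1/2}$.
\end{proof}

\begin{rem}
Some hypothesis on the characteristic is needed, since $\dett_n=\perm_n$ in characteristic two. Note also that $\partial$ is chosen after the decomposition. We make no claim about limits of decompositions, that is, about border product rank.
\end{rem}

\section{Pfaffians}
Let $\pf_n$ be the Pfaffian of a generic skew-symmetric $2n\times 2n$ matrix. It is a form of degree $n$.

\begin{cor}\label{cor:pf}
For $n\geq2$,
\[
\pr(\pf_n)\geq \frac{3\cdot 2^{2n-3}}{\binom{n}{\lfloor n/2\rfloor}}.
\]
\end{cor}
\begin{proof}
The Pfaffians of the principal submatrices of even size form a basis for the derivatives of $\pf_n$, so $\dim A_{\pf_n}=2^{2n-1}$. The matrices $vw^t-wv^t$ span the skew-symmetric matrices. For general $v,w$, the derivative $\partial$ in this direction is therefore transverse to a given decomposition. Choose $P\in\mathrm{SL}_{2n}(\KK)$ with first columns $v,w$, and differentiate $\pf_n(PXP^t)=\pf_n(X)$ with respect to $x_{12}$. This shows that $\partial\pf_n$ equals $\pf_{n-1}$ after a change of coordinates. Now apply Theorem \ref{thm:general}.
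\end{proof}

\begin{ex}
The $6\times 6$ Pfaffian has product rank at least $8$. The bound obtained from Fano schemes in \cite{IS} is $7$.
\end{ex}

\section{Permanents of Small Size}\label{sec:perm}
In this section, we apply Proposition \ref{prop:duality} to the apolar models.

\begin{thm}\label{thm:perm}
We have $\pr(\perm_4)=8$, $\pr(\perm_5)=16$ and $\pr(\perm_6)=32$.
\end{thm}

From now on $n\in\{4,5,6\}$, and $V$ is the span of the matrix entries $x_{ab}$. Let $U=\Diff_2(\perm_n)$ be the span of the $2\times 2$ subpermanents, and let $Q=(\perm_n^\perp)_2$ be its orthogonal complement. For a subspace $E\subset V$, set $U_E=U\cap\Sym^2E$.

\begin{lemma}\label{lemma:U}
Let $e=\dim E$. Then $U_E=0$ if $e\leq3$, $\dim U_E\leq1$ if $e\leq 5$, and $\dim U_E\leq3$ if $e=6$. In particular, every non-zero quadric in $U$ has rank at least four.
\end{lemma}
\begin{proof}
The function $E\mapsto\dim U_E$ on the Grassmannian is upper semicontinuous, and it is invariant under the torus which scales rows and columns. By the Borel fixed point theorem, it attains its maximum at a fixed point. The $x_{ab}$ have distinct weights, so we may assume that $E$ is spanned by $e$ matrix entries. Then $\dim U_E$ is the number of $2\times2$ submatrices contained among these entries. One such submatrix needs four entries. Two distinct ones need at least six, and if they use exactly six, they fill a $2\times 3$ or $3\times 2$ submatrix. The latter contains exactly three $2\times 2$ submatrices.
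\end{proof}

We next consider a single product $T$ of $n$ non-zero linear forms. Let $E$ be the span of its factors, and let $e=\dim E$. We will use the following three facts.
\begin{enumerate}
\item[(a)] We have $\Diff_k(T)\subset\Sym^kE$ and $h_T(k)\leq\binom nk$. If $e=n$, then $A_T\cong B$. Moreover, $(A_T)_1=E^*$. Indeed, if $\partial T=0$, then $T$ is constant along lines in the direction $\partial$, and hence so is each of its factors.
\item[(b)] The image of $Q$ in $(A_T)_2$ has codimension $\dim(U\cap\Diff_2(T))\leq\dim U_E$.
\item[(c)] If a form $p$ has leading monomial $x^\alpha$, then $h_p(k)$ is at least the number of monomials $x^\mu$ of degree $k$ dividing $x^\alpha$. Indeed, the corresponding derivatives of $p$ have the distinct leading monomials $x^{\alpha-\mu}$.
\end{enumerate}
We always apply (c) in a basis of $E$ chosen among the factors of $T$. Every monomial of $T$ then involves all $e$ variables. For non-zero $\partial\in E^*$, the form $\partial T$ is non-zero and each of its monomials involves at least $e-1$ variables.

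Given a subspace $W\subset(A_T)_1$, consider $QW\subset(A_T)_3$ and set
\[
w=\dim W,\qquad h=h_T(3),\qquad g=\dim QW,\qquad c=h-g.
\]

\begin{lemma}\label{lemma:c}
Suppose that $e\leq5$. Then $c\leq\binom{e-w+2}{3}+1$, and if $e=n$, then $c\leq\binom{e-w}{3}+1$. Furthermore, $g\geq h_{\partial T}(2)-1$ for every non-zero $\partial\in W$.
\end{lemma}
\begin{proof}
The last claim follows from (b), Lemma \ref{lemma:U} and \eqref{eqn:image}. For the others, observe that $c$ is the dimension of the orthogonal complement of $QW$, namely
\[
C=\{p\in\Diff_3(T)\ |\ \partial p\in U_E\ \text{for all}\ \partial\in W\}.
\]
The subspace $C_0\subset C$ of cubics annihilated by $W$ is dual to $(A_T/WA_T)_3$. The algebra $A_T/WA_T$ is generated by $e-w$ linear elements, so $\dim C_0\leq\binom{e-w+2}3$. If $e=n$, these generators may be chosen among the $y_j$, and then $\dim C_0\leq\binom{e-w}{3}$.

It remains to show that $\dim C/C_0\leq 1$. This is clear if $U_E=0$, so let $U_E$ be spanned by a quadric $q$, necessarily of rank at least four. For $p\in C$, define $\lambda_p\in W^*$ by $\partial p=\lambda_p(\partial)q$. This embeds $C/C_0$ in $W^*$, which settles the case $w\leq1$. If $w\geq2$, then some $\partial'\in W$ has $\partial'q\neq0$, because the kernel of $q$ in $E^*$ has dimension at most one. For all $\partial\in W$ we have
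\[
\lambda_p(\partial)\,\partial'q=\partial'\partial p=\lambda_p(\partial')\,\partial q.
\]
Thus $\lambda_p(\partial')=0$ implies $\lambda_p=0$, as required.
\end{proof}

\begin{lemma}\label{lemma:five}
If $n=5$, then $c\leq10-2w$.
\end{lemma}
\begin{proof}
For $w=0$ we have $c=h\leq10$. Let $w=1$. If $e\leq3$, then $c\leq5$ by Lemma \ref{lemma:c}. If $e\geq4$, then $h_{\partial T}(2)\geq4$ by (c), so $g\geq 3$ and $c\leq7$.

For $w=2,3,4$, Lemma \ref{lemma:c} gives $c\leq5,2,1$ respectively; here we use its first bound when $e\leq4$ and its second when $e=5$. Finally, let $w=5$. The first derivatives of any $p\in C$ then span a space of dimension at most one, so $p$ is the cube of a linear form. These derivatives have rank at most one and lie in $U$, so they vanish. Hence $c=0$.
\end{proof}

\begin{lemma}\label{lemma:six}
If $n=6$ and $w\geq1$, then $c-g\leq19-6w$.
\end{lemma}
\begin{proof}
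Note that $c-g=2c-h=h-2g$. We distinguish three cases.

Suppose that $e\leq4$. Lemma \ref{lemma:c} gives $c\leq11$ for $w=1$, $c\leq5$ for $w=2$, and $c\leq1$ for $w=e=3$. Each of these suffices. If $e=4$, the leading monomial of $T$ has exponents $(3,1,1,1)$ or $(2,2,1,1)$ up to order, so $h\geq8$ by (c). For $w=3,4$ we have $c\leq 2,1$, and thus $2c-h\leq-4,-6$ respectively.

Suppose that $e=5$. The leading monomial of $T$ has exponents $(2,1,1,1,1)$, so $h\geq14$. That of $\partial T$ has exponents $(2,1,1,1,0)$ or $(1,1,1,1,1)$, so $h_{\partial T}(2)\geq7$ and $g\geq6$. For $w=1$, this gives $h-2g\leq8$. For $w=2$ we have $c\leq11$, so $c-g\leq5$. For $w=3,4,5$ we have $c\leq5,2,1$, and thus $2c-h\leq-4,-10,-12$ respectively.

Suppose finally that $e=6$. Then $A_T\cong B$ and $h=20$, so we must show that $c\leq19-3w$. Order the monomials of $B$ lexicographically. The leading monomials of the elements of $W$ are the $y_s$ for $s$ in some set $\Sigma$ of size $w$. By (b) and Lemma \ref{lemma:U}, there is a set $H$ of at most three pairs such that, for every pair $J\notin H$, the monomial $y_J$ leads an element of the image of $Q$. If $J\notin H$ and $s\in\Sigma\setminus J$, then $y_sy_J$ leads an element of $QW$. Therefore
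\[
c\leq\binom{6-w}{3}+N,
\]
where $N$ counts the triples $\tau$ which meet $\Sigma$ and satisfy $\tau\setminus\{s\}\in H$ for all $s\in\tau\cap\Sigma$.

Clearly $N\leq3w$, which gives $c\leq13,10,10$ for $w=1,2,3$. For larger $w$ we count more carefully. A triple counted by $N$ which meets $\Sigma$ at least twice is the union of two pairs from $H$, so there are at most three of these. A triple which meets $\Sigma$ exactly once contains a pair disjoint from $\Sigma$. There are four such triples if $w=4$, and none if $w\geq5$. Hence $c\leq7$ for $w=4$ and $c\leq3$ for $w=5$. For $w=6$, all three pairs in $\tau$ must lie in $H$, so $c\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
The upper bounds are given by Example \ref{ex:glynn}. For the lower bounds, take a decomposition $\perm_n=T_1+\cdots+T_r$, and form $M\subset\prod_iA_{T_i}$ from the apolar models. Let $\delta$ be the dimension of the image of $Q$ in $M_2$. Since $A_{\perm_n}$ is a quotient of $M$, we have
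\[
\dim M_1=n^2,\qquad\dim M_2=\binom n2^2+\delta,\qquad \dim M_3\geq\binom n3^2+\dim QM_1.
\]
If $n\leq5$, then projecting to $A_{T_i}$ and using (b) and Lemma \ref{lemma:U} gives
\begin{equation}\label{eqn:delta}
\delta\geq h_{T_i}(2)-1\qquad\text{for every }i.
\end{equation}

Filter $M$ by the ideals $M^{(i)}$ of elements whose first $i-1$ components vanish. Let $W_i\subset(A_{T_i})_1$ be the $i$th projection of $M^{(i)}_1$, and let $w_i,h_i,g_i,c_i$ be the numbers attached to $T_i$ and $W_i$ above. The space $QM_1\cap M^{(i)}$ contains $QM_1^{(i)}$, whose $i$th projection is $QW_i$. Hence
\[
\sum_iw_i=n^2,\qquad\dim QM_1\geq\sum_ig_i.
\]

Let $n=4$. Proposition \ref{prop:duality} with $k=2$ gives $36+2\delta\leq\sum_ih_{T_i}(2)$. If every $h_{T_i}(2)\leq5$, then $36\leq5r$. Otherwise $\delta\geq5$ by \eqref{eqn:delta}, and $46\leq6r$. In both cases $r\geq8$.

Let $n=5$, and suppose that $r\leq15$. Since $\sum w_i=25$, some $T_i$ has two independent factors. For this term $h_{T_i}(2)\geq2$ by (c), so $\delta\geq1$. We have $h_{T_i}(2)=h_i$ for all $i$ by \eqref{eqn:symmetry}. Proposition \ref{prop:duality} with $k=2$ and Lemma \ref{lemma:five} now give
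\[
101\leq 100+\delta\leq\sum_i(h_i-g_i)=\sum_ic_i\leq10r-50\leq100,
\]
a contradiction.

Let $n=6$. Since $\sum w_i=36$ and $w_i\leq6$, at least six of the $w_i$ are positive. When $w_i=0$, we have $c_i-g_i=h_i\leq20$. Proposition \ref{prop:duality} with $k=3$ and Lemma \ref{lemma:six} give
\[
400\leq\sum_i(h_i-2g_i)=\sum_i(c_i-g_i)\leq20r-6\cdot36-6.
\]
Thus $20r\geq622$, and $r\geq32$.
\end{proof}

\begin{thebibliography}{HJK+26}

\bibitem[DT15]{DT}
Harm Derksen and Zach Teitler, \emph{Lower bound for ranks of invariant forms}, J. Pure Appl. Algebra \textbf{219} (2015), 5429--5441; arXiv:1409.0061.

\bibitem[Gly10]{glynn}
David~G. Glynn, \emph{The permanent of a square matrix}, European J. Combin. \textbf{31} (2010), 1887--1891.

\bibitem[HJK25]{HJK}
Jong~In Han, Jeong-Hoon Ju, and Yeongrak Kim, \emph{Recursive Koszul flattenings of determinant and permanent tensors}, arXiv:2503.12032, 2025.

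\bibitem[HJK+26]{HJKKS}
Kangjin Han, Jeong-Hoon Ju, Taehyeong Kim, Yeongrak Kim, and Saerom Sim, \emph{Ranks of monomials and elementary symmetric polynomials}, arXiv:2612.34894, 2026.

\bibitem[IS16]{IS}
Nathan Ilten and Hendrik S\"u\ss, \emph{Fano schemes for generic sums of products of linear forms}, arXiv:1610.06770, 2016.

\bibitem[IT16]{IT}
Nathan Ilten and Zach Teitler, \emph{Product ranks of the $3\times3$ determinant and permanent}, Canad. Math. Bull. \textbf{59} (2016), 311--319.

\bibitem[IZ16]{IZ}
Nathan Ilten and Alexandre Zotine, \emph{On Fano schemes of toric varieties}, arXiv preprint, May 2016.

\bibitem[NW97]{NW}
Noam Nisan and Avi Wigderson, \emph{Lower bounds on arithmetic circuits via partial derivatives}, Comput. Complexity \textbf{6} (1997), 217--234.

\bibitem[RS11]{RS}
Kristian Ranestad and Frank-Olaf Schreyer, \emph{On the rank of a symmetric form}, J. Algebra \textbf{346} (2011), 340--342.

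\bibitem[Sta80]{stanley}
Richard~P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\end{thebibliography}

\end{document}
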